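\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\L{{\mathbb L}}
\def\V{{\mathbb V}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\M{{\mathcal M}}
\def\G{\Gamma}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\u{{\mathfrak u}}
\def\Sp{{\mathrm{Sp}}}
\def\SL{{\mathrm{SL}}}
\def\GL{{\mathrm{GL}}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Gr{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The completed mapping class group of genus two]{A short proof of Watanabe's theorem on the completed mapping class group of genus two}
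\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watanabe found the generators of the graded Lie algebra attached to the relative completion of the genus two mapping class group, and confined its relations to a finite list of representations. We give a short proof of this theorem. The automorphic computation of the cohomology of $\A_2$ and two nonvanishing theorems for Gysin maps are replaced by a short purity argument, one relation among Dehn twists, and one contour integral.
\end{abstract}

\maketitle

\section{Introduction}

Hodge theory bounds the degrees of the relations in the unipotent completion of the fundamental group of a smooth complex variety \cite{mor}. The fundamental group of the moduli stack $\M_g$ of smooth curves of genus $g\geq 2$ is the mapping class group $\G_g$. Its abelianization is finite, so one studies instead its completion $\cG_g$ relative to the action $\rho:\G_g\to\Sp_g(\Z)$ on homology. Here $\Sp_g$ is the symplectic group of rank $g$. The Lie algebra $\u_g$ of the prounipotent radical of $\cG_g$ has a mixed Hodge structure (MHS), constructed by Hain \cite{hain3}. For $g\geq3$, Hain \cite{hain0,hain4} gave a finite presentation of $\Gr^W_\bullet\u_g$.

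Genus two was treated by Watanabe \cite{wat}. For $a\geq b\geq0$, write $V_{a+b}$ for the irreducible $\Sp_2$-representation with highest weight $(a,b)$, placed in Hodge weight $a+b$. Its Tate twist $V_{a+b}(n)$ has weight $a+b-2n$. Write $\L(V)$ for the free Lie algebra on $V$.

\begin{bigtheorem}[Watanabe]\label{main}
As a graded Lie algebra with $\Sp_2$-action,
$$\Gr^W_\bullet\u_2\cong\L(V_{2+2}(3))/R,$$
where the ideal $R$ is generated by a subrepresentation of
\begin{equation}\label{list}
\bigoplus_{\substack{a>b\geq0\\ a+b\in\{2,4,6,10\}}}V_{a+b}(a+2).
\end{equation}
Thus $\Gr^W_\bullet\u_2$ has a finite presentation whose relations have degrees between $3$ and $7$.
\end{bigtheorem}

We will obtain this from Corollaries \ref{generators} and \ref{relations}.

The proof in \cite{wat} uses the Gysin sequence of the divisor $\D_{1,1}=\A_2-\M_2$ in the moduli stack of principally polarized abelian surfaces. It has three main inputs. The first is Petersen's computation \cite{pet2} of the cohomology of symplectic local systems on $\A_2$, which rests on Eisenstein cohomology and on the classification of the discrete automorphic spectrum. The other two are nonvanishing theorems for Gysin maps, \cite[Thm.~5.1]{pet3} for the generators and \cite[Thm.~7.2]{wat} for the relations. They are proved by comparing stalks of direct images at the deepest cusps of two Baily--Borel compactifications, and then appealing to values of $L$-functions.

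We keep the Gysin sequence and the weight argument of \cite{wat}, but use none of these three results. In place of the first, it is enough to know that $H^2(\A_2,\V)$ is pure, and this takes a few lines (Proposition \ref{purity}). In place of the other two, we give a single argument in group cohomology that treats generators and relations together. The restriction of a class on $\G_2$ to the twist group of a pants decomposition is a polynomial $P$ with a symmetry of order three. A relation among Dehn twists expresses the residue of the class along $\D_{1,1}$ in terms of $P$. Outside the range in \eqref{list}, a nonzero residue at the cusp would force the integral of a positive function to vanish.

Several ideas are borrowed. That the obstruction lies in the cohomology of the Siegel unipotent radical, and is detected by periods of cusp forms, is due to Petersen \cite[\S5]{pet3}. The purity argument applies to $\A_2$ the method that Kabanov \cite{kab} used for $\M_g$. The three-term relation for periods is classical (see \cite{man}), as is the use of a cusp form of constant sign (cf.\ \cite{CF}). The new step is Lemma \ref{two lifts}. Apart from Hain's general theory, we quote only standard results: the theorems of van Est, Kostant and Eichler--Shimura, the vanishing of $H^1(\Sp_2(\Z),V)$, the purity of intersection cohomology, and a branching rule. Each is stated where it is used.

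Sections \ref{twists}, \ref{local} and \ref{review} contain what we need about Dehn twists, local systems and relative completion. The vanishing theorem for residues is proved in Section \ref{vanishing section}. It gives the generators in Section \ref{generator section} and the bound on the relations in Section \ref{relation section}.

\section{Dehn twists in genus two}\label{twists}

Our reference for this section is \cite{FM}. Let $S$ be a closed oriented surface of genus two. Let $c_1,\dots,c_5$ be the standard chain of simple closed curves on $S$, so that consecutive curves meet once and the others are disjoint. Denote the Dehn twist about $c_i$ by $t_i$, and set
$$h=(t_1t_2)^3,\qquad s=h^2,\qquad x=t_3t_1^{-1}t_5^{-1},\qquad A=\langle t_1,t_5\rangle\cong\Z^2.$$
The element $s$ is the twist about the separating curve that bounds a neighborhood of $c_1\cup c_2$, so $\rho(s)=1$. Each of $h$, $s$ and $x$ commutes with $A$.

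The braid relations give $(t_1t_2t_3)^4=ht_3(t_2t_1^2t_2)t_3$ and $t_2t_1^2t_2=t_1^{-2}h$. The chain relation $(t_1t_2t_3)^4=t_5^2$ therefore says that $(hx)^2=1$, or equivalently
\begin{equation}\label{lantern}
hx^{-1}h^{-1}=sx.
\end{equation}
This is a form of the lantern relation.

The surface $S$ is the double of a pair of pants bounded by $c_1,c_3,c_5$. Give these curves the boundary orientation and put $e_1=[c_1]$ and $e_2=[c_5]$, so that $[c_3]=-e_1-e_2$. Let $L=\Z e_1\oplus\Z e_2\subset H_1(S,\Z)$, and let $N\subset\Sp_2(\Z)$ be the subgroup fixing $L$ pointwise. It is the additive group of symmetric tensors in $L\otimes L$, with $\rho(t_i)=[c_i]\otimes[c_i]$ for $i=1,3,5$. Hence $\rho$ maps $\langle t_1,t_3,t_5\rangle$ isomorphically onto $N$. Denote the inverse by
$$\iota:N\to\G_2.$$
Identifying $A$ with $\rho(A)$, we have $N=\langle u\rangle\times A$, where
$$u=\rho(x)=e_1\otimes e_2+e_2\otimes e_1.$$

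We will use the following elements of $\GL(L)=\GL_2(\Z)$:
$$\theta=\begin{bmatrix}0&-1\\1&-1\end{bmatrix},\quad
\sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\epsilon=\begin{bmatrix}-1&0\\0&1\end{bmatrix},\quad
J=\epsilon\sigma=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.$$
Doubling symmetries of the pair of pants gives mapping classes that permute $c_1,c_3,c_5$ and act on $L$ by $\theta$ and by $\sigma$. The element $h$ acts on $L$ by $\epsilon$.

\section{Local systems and the Gysin sequence}\label{local}

Put $V=V_{a+b}$, and let $\V$ be the corresponding variation of Hodge structure of weight $a+b$ over $\A_2$. We use the same letter for its pullbacks. In particular $H^\bullet(\M_2,\V)=H^\bullet(\G_2,V)$. The hyperelliptic involution is central and acts on $V$ by $(-1)^{a+b}$, so these groups vanish when $a+b$ is odd. From now on $a+b$ is even.

Write $H_p$ for the $p$th symmetric power of the standard representation of $\SL_2$, and $\H_p$ for the corresponding variation of weight $p$ over $\A_1$. Let $\SL_2\times\SL_2\subset\Sp_2$ be the subgroup preserving the planes $\langle[c_1],[c_2]\rangle$ and $\langle[c_5],[c_4]\rangle$, and let $T$ be its diagonal torus in these bases. Characters of $T$ are written as pairs of integers, in such a way that $e_1$ and $e_2$ have characters $(1,0)$ and $(0,1)$.

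\subsection{Unipotent subgroups}
Let $\Lambda$ be a lattice in a unipotent $\Q$-subgroup of $\Sp_2$ with Lie algebra $\n$. By van Est's theorem \cite{vE}, there is a natural isomorphism $H^\bullet(\Lambda,V)\cong H^\bullet(\n,V)$, compatible with Hochschild--Serre spectral sequences. Thus $T$ acts on $H^\bullet(A,V)$, and the action of $\GL(L)$ on $H^\bullet(N,V)$ extends to the algebraic group $\GL_2\supset T$.

For the upper triangular unipotent subgroup of $\SL_2(\Z)$ and coefficients $H_p$, the groups $H^0$ and $H^1$ are lines with characters $p$ and $-p-2$. So a summand $H_p\boxtimes H_q$ of $V$ contributes the characters
\begin{equation}\label{characters}
(p,q)\ \text{ to }H^0(A,V),\qquad (-p-2,q),\ (p,-q-2)\ \text{ to }H^1(A,V).
\end{equation}

When $\n$ is the nilradical of a standard parabolic subalgebra, Kostant's theorem \cite{kos} describes $H^k(\n,V)$ as a representation of the Levi factor. It is the sum of the irreducibles with highest weights $w(a+2,b+1)-(2,1)$, where $w$ runs over the Weyl group elements of length $k$ for which this character is dominant for the Levi factor. For $N$ one gets $(a,-b-2)$ when $k=1$ and $(b-1,-a-3)$ when $k=2$. Hence, as representations of $\SL_2\subset\GL_2$,
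\begin{equation}\label{siegel}
H^1(N,V)\cong H^2(N,V)\cong H_{a+b+2}.
\end{equation}
Let $U$ be the group of integral points of the unipotent radical of the stabilizer of the line $\Q e_1$. For $U$ and $k=2$ one gets $(-b-3,a+1)$. Hence, as a representation of the second factor of $\SL_2\times\SL_2$,
\begin{equation}\label{klingen}
H^2(U,V)\cong H_{a+1}.
\end{equation}

\subsection{Low degree cohomology of $\A_2$}
It is classical \cite[\S16]{BMS} that
\begin{equation}\label{H1}
H^1(\A_2,\V)=H^1(\Sp_2(\Z),V)=0.
\end{equation}

\begin{proposition}\label{purity}
The MHS $H^2(\A_2,\V)$ is pure of weight $a+b+2$.
\end{proposition}

\begin{proof}
Let $X\to\A_2$ be the level $3$ cover, a smooth threefold, and let $\overline X$ be its Satake compactification. By Saito's theory \cite{sai}, $IH^2(\overline X,\V)$ is pure of weight $a+b+2$, and its restriction map to $H^2(X,\V)$ is a morphism of MHSs. Since $H^2(\A_2,\V)$ is a sub-MHS of $H^2(X,\V)$, it suffices to show that each $\xi\in H^2(\A_2,\V)$ lies in the image of this map.

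The boundary of $\overline X$ consists of open modular curves and finitely many points. Let $X'$ be the complement of these points, with inclusions $j:X\to X'$ and $j':X'\to\overline X$. The intersection complex is $\tau_{\leq2}Rj'_\ast\tau_{\leq1}Rj_\ast\V$, so
$$IH^2(\overline X,\V)=H^2(X',\tau_{\leq1}Rj_\ast\V)=\ker\big(H^2(X,\V)\to H^0(X',R^2j_\ast\V)\big).$$
In the level $3$ group, the stabilizer of a point of a one-dimensional rational boundary component lies in an $\Sp_2(\Z)$-conjugate $U'$ of $U$. By the construction of the Satake topology \cite[\S4]{BB}, each point of $X'-X$ therefore has a neighborhood $O$ such that $O\cap X\to\A_2$ factors through some $U'\backslash\h_2$, where $\h_2$ is the Siegel upper half-space. So we need only check that $\xi$ restricts to zero in $H^2(U,V)$. This restriction is invariant under the second factor $\SL_2(\Z)$, which normalizes $U$. By \eqref{klingen} there are no nonzero invariants.
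\end{proof}

\subsection{Residues}
Since $s$ commutes with $A$ and acts trivially on $V$, restriction and the K\"unneth formula define a map
$$r:H^k(\G_2,V)\to H^k(\langle s\rangle\times A,V)=H^k(A,V)\oplus H^{k-1}(A,V)\to H^{k-1}(A,V).$$

It has the following geometric meaning. The Torelli map identifies $\A_2$ with the stack of stable genus two curves of compact type. The complement $\D_{1,1}$ of $\M_2$ is a smooth divisor, with an \'etale double cover $\A_1\times\A_1$, and a small loop around it is the separating twist $s$ (cf.\ \cite{mes}). There is an exact Gysin sequence of MHSs
\begin{equation}\label{gysin}
H^k(\A_2,\V)\to H^k(\M_2,\V)\xrightarrow{\Res}H^{k-1}(\D_{1,1},\V)(-1),
\end{equation}
where $\Res$ is integration over the fibers of the normal circle bundle. Over $\A_1\times\A_1$, this bundle has fundamental group $\langle t_1,t_2,t_4,t_5\rangle$, a central extension of $\SL_2(\Z)^2$ by $\langle s\rangle$. The preimage of $A\subset\SL_2(\Z)^2$ in it is $\langle s\rangle\times A$. Hence, up to sign, $r(\xi)$ is the restriction of $\Res\xi$ to $A$.

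\begin{proposition}\label{residue}\hfill
\begin{enumerate}
\item The group $H^1(\M_2,\V)$ is zero if $a>b$, and embeds in $\Q(-a-1)$ if $a=b$. On it, $r$ is injective, with values in the $T$-eigenspace of character $(0,0)$.
\item The quotient $H^2(\M_2,\V)/W_{a+b+3}$ is zero if $a=b$, and embeds in $\Q(-a-2)$ if $a>b$. On $H^2(\M_2,\V)$, the map $r$ has kernel $W_{a+b+3}$, and its values lie in the sum of the $T$-eigenspaces of characters $(b-a-2,0)$ and $(0,b-a-2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the branching rule for $\SL_2\times\SL_2\subset\Sp_2$ (see \cite[Prop.~3.4]{pet1}), the vectors of $V$ fixed by one factor form a single copy of $H_{a-b}$ under the other. Recall also that $H^1(\A_1,\Q)=0$ and that $H^0(\A_1,\H_p)=0$ for $p>0$. We apply the K\"unneth formula on $\A_1\times\A_1$.

If $a=b$, then $H^0(\A_1\times\A_1,\V)=V^{\SL_2\times\SL_2}=\Q(-a)$ and $H^1(\A_1\times\A_1,\V)=0$. Both assertions now follow from \eqref{gysin}, \eqref{H1} and Proposition \ref{purity}.

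If $a>b$, then $H^0(\A_1\times\A_1,\V)=0$, which gives (1). Only the summands $H_{a-b}\boxtimes H_0$ and $H_0\boxtimes H_{a-b}$ contribute to $H^1(\A_1\times\A_1,\V)$, each through $H^1$ of its nontrivial factor. With \eqref{characters}, this gives the characters in (2). The deck involution exchanges the two contributions, so
$$H^1(\D_{1,1},\V)(-1)\cong H^1(\A_1,\H_{a-b})(-b-1).$$
For even $p>0$, the Eichler--Shimura theorem in its Hodge-theoretic form \cite{zuc,hain5} says that $W_{p+1}H^1(\A_1,\H_p)$ is the kernel of restriction to the unipotent subgroup at the cusp, and that the quotient by it is $\Q(-p-1)$. So the kernel of restriction from $H^1(\D_{1,1},\V)(-1)$ to $A$ is $W_{a+b+3}$, with quotient $\Q(-a-2)$. By \eqref{gysin} and Proposition \ref{purity}, $\ker r$ is a sub-MHS of $H^2(\M_2,\V)$ with weights at most $a+b+3$, and the quotient by it embeds in $\Q(-a-2)$. Since $2a+4>a+b+3$, this proves (2).
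\end{proof}

\section{Review of relative completion}\label{review}

The relative completion $\cG_2$ is the universal extension of $\Sp_2$ by a prounipotent $\Q$-group that is equipped with a lift $\G_2\to\cG_2(\Q)$ of $\rho$. Fix a base point of $\M_2$. The following statements are instances of Hain's general results on fundamental groups of smooth varieties \cite{hain3}. They are collected in \cite[\S4]{hain4}; see also \cite[\S7]{hain0}. Homology and homomorphisms are understood in the continuous sense.

\begin{theorem}[Hain]\label{hain}
The Lie algebra $\u_2$ is a pronilpotent Lie algebra in the category of pro-MHSs, with negative weights.
\begin{enumerate}
\item There is a natural morphism of MHSs
$$\Hom_{\Sp_2}(H_k(\u_2),V)\to H^k(\M_2,\V),$$
which is bijective for $k=1$ and injective for $k=2$.
\item If $H_1(\u_2)$ is finite dimensional, then $\Gr^W_\bullet\u_2$ is $\Sp_2$-equivariantly isomorphic to the quotient of $\L(\Gr^W_\bullet H_1(\u_2))$ by the ideal generated by the image of a graded $\Sp_2$-map from $\Gr^W_\bullet H_2(\u_2)$.
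\end{enumerate}
\end{theorem}

Note that $H_k(\u_2)$ is the product of its isotypic parts $\Hom_{\Sp_2}(H_k(\u_2),V)^\ast\otimes V$.

\section{A vanishing theorem for residues}\label{vanishing section}

\begin{theorem}\label{vanishing}
Let $k\in\{1,2\}$, and suppose that $r$ is not zero on $H^k(\G_2,V_{a+b})$. Then $a+b\in\{0,2,4,6,10\}$. If $k=1$, then moreover $a=b$ and $a$ is even.
\end{theorem}

The proof combines two lemmas, one on Dehn twists and one on polynomials.

\subsection{Comparing two lifts of $N$}
The decomposition $N=\langle u\rangle\times A$ gives the exact Wang sequence
\begin{equation}\label{wang}
H^{k-1}(A,V)\xrightarrow{u-1}H^{k-1}(A,V)\xrightarrow{\ \partial\ }H^k(N,V).
\end{equation}

\begin{lemma}\label{two lifts}
Let $\xi\in H^k(\G_2,V)$ and $P=\iota^\ast\xi\in H^k(N,V)$. Then
$$\theta P=P\qquad\text{and}\qquad JP-P=\pm\,\partial r(\xi).$$
\end{lemma}

\begin{proof}
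If $g\in\G_2$ preserves $L$, then $\iota_g(v)=g\,\iota\big(\rho(g)^{-1}v\rho(g)\big)g^{-1}$ is another lift of $N$ to $\G_2$. A group acts trivially on its own cohomology, so $\iota_g^\ast\xi=(g|_L)P$. If $g$ permutes $c_1,c_3,c_5$, then $\iota_g=\iota$. Therefore $\theta P=\sigma P=P$, and
$$JP=\epsilon P=\iota_h^\ast\xi.$$
The lifts $\iota$ and $\iota_h$ agree on $A$. Since $\epsilon$ inverts $u$, relation \eqref{lantern} gives
$$\iota(u)=x,\qquad \iota_h(u)=hx^{-1}h^{-1}=sx.$$

Let $F$ be the free group on the letters $x$ and $s$, and pull $\xi$ back along $F\times A\to\G_2$. Let $C^\bullet$ be the cochain complex of $A$ with values in $V$, on which $F$ acts through $V$. Because $F$ is free, $H^\bullet(F\times A,V)$ is computed by the total complex of $C^\bullet\to Z^1(F,C^\bullet)$, where $Z^1$ denotes crossed homomorphisms. So $\xi$ is represented by a pair $(\omega,\phi)$ with $\omega\in C^k$ and $\phi\in Z^1(F,C^{k-1})$. For $1\neq g\in F$, its restriction to $\langle g\rangle\times A$ is represented by $(\omega,\phi(g))$ in the total complex of $g-1:C^\bullet\to C^\bullet$.

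Taking $g=s$, we see that $\phi(s)$ is a cocycle representing $\pm r(\xi)$. Taking $g=x$ and $g=sx$, we get representatives of $\iota^\ast\xi$ and $\iota_h^\ast\xi$. Since $s$ acts trivially on $V$, we have $\phi(sx)=\phi(s)+\phi(x)$. Hence $\iota_h^\ast\xi-\iota^\ast\xi$ is the class of $(0,\phi(s))$, which is $\partial[\phi(s)]$.
\end{proof}

\subsection{A contour integral}
For even $m$, identify $H_m$ with the polynomials in $z$ of degree at most $m$. Here $\gamma\in\SL_2$ acts through its M\"obius transformation by
$$(\gamma^{-1}P)(z)=\gamma'(z)^{-m/2}P(\gamma z).$$
The monomial $z^n$ has character $m-2n$ for the diagonal torus, and $Jz^n=(-1)^nz^{m-n}$.

\begin{lemma}\label{integral}
Let $m$ be even and $0\leq n\leq m$. Suppose that $P\in H_m$ is fixed by $\theta$, and that $Q=JP-P$ is a nonzero linear combination of $z^n$ and $z^{m-n}$. Then $m\leq8$ or $m=12$. If $m=2n$, then $n$ is odd.
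\end{lemma}

\begin{proof}
Since $J^2$ acts trivially, $JQ=-Q$. Hence
\begin{equation}\label{binomial}
Q=c\,\big(z^n-(-1)^nz^{m-n}\big)
\end{equation}
for a constant $c$. As $Q\neq0$, we have $c\neq0$, and $n$ is odd if $m=2n$.

Suppose that $m\geq10$ and $m\neq12$. Then $m-10=4p+6q$ with integers $p,q\geq0$, and $f=\Delta E_4^pE_6^q$ is a cusp form of weight $m+2$ for $\SL_2(\Z)$. Here $\Delta$ is the discriminant and $E_4,E_6$ are the Eisenstein series. The zeros of $f$ lie in the orbits of $e^{2\pi i/3}$ and $i$, so $f(iy)$ is real and nonzero for $y>1$.

For $\gamma\in\SL_2(\Z)$ we have $\gamma^\ast(fP\,dz)=f\cdot(\gamma^{-1}P)\,dz$. The element $\theta$ cyclically permutes the oriented sides of the ideal triangle with vertices $\infty,0,1$. The integrals of $fP\,dz$ over the three sides are therefore equal. Their sum is zero by Cauchy's theorem, since $f$ decays exponentially at the cusps. So each of them is zero. Cut the imaginary axis at $i$ and apply $J$ to the lower part. By \eqref{binomial},
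$$0=\int_0^{i\infty}fP\,dz=-\int_i^{i\infty}fQ\,dz=-c\,i^{n+1}\int_1^\infty f(iy)\,(y^n\pm y^{m-n})\,dy.$$
The binomial $y^n\pm y^{m-n}$ is not identically zero, because $Q\neq0$, so it has no zero with $y>1$. The last integrand is thus real and nowhere zero on $(1,\infty)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}
Choose $\xi\in H^k(\G_2,V)$ with $r(\xi)\neq0$. Put $d=0$ if $k=1$, and $d=a-b+2$ if $k=2$. By Proposition \ref{residue}, $r(\xi)$ involves only the characters $(-d,0)$ and $(0,-d)$, and $a=b$ if $k=1$.

We claim that $\partial r(\xi)\neq0$. By \eqref{characters}, every character of $H^{k-1}(A,V)$ has a nonnegative coordinate. The unipotent operator $u$ on this space satisfies $\operatorname{im}(u-1)=\operatorname{im}(\log u)$, and $\log u$ raises characters by $(1,1)$. So every character of this image has a positive coordinate. Hence $r(\xi)$ is not in the image, and the claim follows from \eqref{wang}.

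The map $\partial$ is induced by the $T$-equivariant Hochschild--Serre inclusion
$$H^1\big(N/A,H^{k-1}(A,V)\big)\to H^k(N,V).$$
The Lie algebra of $N/A$ has character $(1,1)$, so $\partial$ lowers characters by $(1,1)$. This shift is trivial on the diagonal torus of $\SL_2\subset\GL_2$. For that torus, $\partial r(\xi)$ therefore involves only the characters $\pm d$.

Put $m=a+b+2$ and $n=(m+d)/2=a+k$, and identify $H^k(N,V)$ with $H_m$ by \eqref{siegel}. We have shown that $\partial r(\xi)$ is a nonzero linear combination of $z^n$ and $z^{m-n}$. By Lemma \ref{two lifts}, the polynomial $P=\iota^\ast\xi$ satisfies the hypotheses of Lemma \ref{integral}. Hence $a+b=m-2\in\{0,2,4,6,10\}$. If $k=1$, then $m=2n$, so $n=a+1$ is odd. \qed

\section{Generators of $\u_2$}\label{generator section}

Theorem \ref{vanishing} will leave only one candidate for the generators. To see that it occurs, we need only the following lemma. It amounts to the well-known nontriviality of the second Johnson homomorphism on a separating twist (cf.\ \cite{morita}).

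\begin{lemma}\label{nonzero}
The Lie algebra $\u_2$ is not zero.
\end{lemma}

\begin{proof}
Let $\cP$ be the unipotent completion of the class $3$ nilpotent quotient of
$$\pi_1(S)=\langle\alpha_1,\beta_1,\alpha_2,\beta_2\mid[\alpha_1,\beta_1][\alpha_2,\beta_2]\rangle.$$
The algebraic group $\Out\cP$ acts on $H_1(S,\Q)$ with unipotent kernel, so $\G_2\to\Out\cP$ factors through $\cG_2$. If $\u_2$ were zero, then $s$ would act on $\cP$ by an inner automorphism, and would preserve every normal subgroup.

For suitable generators, $s$ fixes $\alpha_2,\beta_2$ and conjugates $\alpha_1,\beta_1$ by $[\alpha_1,\beta_1]^{\pm1}$. Map $\cP$ to the unipotent completion of the free class $3$ nilpotent group on $p,q$ by $\alpha_1,\beta_2\mapsto p$ and $\beta_1,\alpha_2\mapsto q$. Then $\alpha_1\beta_2^{-1}$ lies in the kernel, while $s(\alpha_1\beta_2^{-1})$ maps to $[[p,q]^{\pm1},p]\neq1$.
\end{proof}

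\begin{corollary}\label{generators}
We have $H_1(\u_2)\cong V_{2+2}(3)$.
\end{corollary}

\begin{proof}
Suppose that $H^1(\M_2,\V)\neq0$. By Proposition \ref{residue}(1) and Theorem \ref{vanishing}, $a=b\in\{0,2\}$. The case $a=0$ is excluded because $H_1(\G_2,\Z)=\Z/10$ is finite \cite{FM}. So $V=V_{2+2}$, and then $H^1(\M_2,\V)\cong\Q(-3)$ by Proposition \ref{residue}(1). By Theorem \ref{hain}(1), $H_1(\u_2)$ is either $V_{2+2}(3)$ or zero. A nonzero pronilpotent Lie algebra has nonzero abelianization, so Lemma \ref{nonzero} excludes the second possibility.
\end{proof}

\section{Bounds for the relations of $\u_2$}\label{relation section}

\begin{corollary}\label{relations}
The graded representation $\Gr^W_\bullet H_2(\u_2)$ embeds in \eqref{list}.
\end{corollary}

\begin{proof}
By Corollary \ref{generators}, $\u_2$ is generated in weight $-2$. So $H_2(\u_2)$, a subquotient of the completed exterior square of $\u_2$, has weights at most $-4$. By Theorem \ref{hain}(1),
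$$K=\Hom_{\Sp_2}(H_2(\u_2),V)$$
is a sub-MHS of $H^2(\M_2,\V)$. Its weights are at least $a+b+4$, so it meets $W_{a+b+3}$ trivially. Suppose that $K\neq0$. Proposition \ref{residue}(2) shows that $a>b$, that $K\cong\Q(-a-2)$, and that $r$ is not zero on $K$. Thus the $V$-isotypic part of $H_2(\u_2)$ is a single copy of $V_{a+b}(a+2)$, and $a+b\in\{2,4,6,10\}$ by Theorem \ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The presentation follows from Theorem \ref{hain}(2) and Corollaries \ref{generators} and \ref{relations}. The generators have weight $-2$, and $V_{a+b}(a+2)$ has weight $b-a-4$. A relation of this type therefore has degree $2+(a-b)/2$, which lies between $3$ and $7$.
\end{proof}

\begin{remark}
The same argument removes the four summands with $b=0$ from \eqref{list}. In Lemma \ref{integral} we have $P=\theta^{-1}P=(z-1)^mP(1/(1-z))$ and $JP=z^mP(-1/z)$. In both, the coefficient of $z^m$ is $P(0)$, so $Q$ has no term $z^m$. If $k=2$ and $b=0$, then $n=m$, and this contradicts \eqref{binomial}. The relations therefore have degree at most $6$. This may be compared with the table of the groups $H^\bullet(\M_2,\V)$ for $a+b\leq12$ in \cite{PT}.
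\end{remark}

\end{document}
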